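\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\md}{\mathbb{M}^{[d]}}
\newcommand{\pd}{\mathbb{P}^d}
\newcommand{\La}{\Lambda}
\newcommand{\Ml}{\mathbb{M}_\Lambda}
\newcommand{\Vl}{V_\Lambda}
\newcommand{\Il}{\mathcal{I}_\Lambda}
\newcommand{\gv}{\mathfrak{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bp}{\noindent{\sc Proof: }}
\newcommand{\ep}{\hfill$\Box$\par\medskip}

\title{Pick interpolation on free open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

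\begin{document}
\maketitle

\section{Introduction}

A holomorphic function of non-commuting matrices commutes with direct sums and with changes of basis. Its value at one point therefore dictates its value at every point similar to a multiple of that one. If one of these forced values has norm greater than one, the function cannot be bounded by one. We shall show that, on very general domains, this is the only obstruction to Pick interpolation, and we shall find exactly how large the matrices in the test must be.

Write $\M_n^d$ for the $d$-tuples of complex $n$-by-$n$ matrices, which we call points of {\em size} $n$. Let $\md=\bigcup_n\M_n^d$, let $\pd$ be the unital algebra of free polynomials in $d$ variables, and let $x^{(k)}$ be the direct sum of $k$ copies of $x$. A function is {\em graded} if its value at a point of size $n$ lies in $\M_n$.

\begin{defin}
A graded function $\phi$ on $U\subseteq\md$ is an {\em nc-function} if the identities
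\[
\phi(x\oplus y)=\phi(x)\oplus\phi(y),\qquad \phi(s^{-1}xs)=s^{-1}\phi(x)s
\]
hold whenever the points involved belong to $U$. The nc-functions on $U$ that are bounded in norm by one form the set $H^\infty_1(U)$.
\end{defin}

The notion goes back to Taylor \cite{tay}; see \cite{kvv} for the general theory. The {\em free topology} is generated by the {\em basic} sets $G_\delta=\{x:\|\delta(x)\|<1\}$, where $\delta$ is a matrix over $\pd$. A function on a free open set is {\em free holomorphic} if each point has a basic neighborhood on which it is a bounded nc-function. Thus bounded nc-functions on a free open set $U$ are free holomorphic. When $U$ is closed under direct sums, free holomorphic functions are nc-functions, because a basic neighborhood of $x\oplus y$ contains $x$ and $y$.

Given points $\lambda_1,\dots,\lambda_N$ of $U$ and matrices $w_1,\dots,w_N$ of the same sizes, the Pick problem asks for $\phi\in H_1^\infty(U)$ with $\phi(\lambda_i)=w_i$. Put $\La=\bigoplus\lambda_i$, $W=\bigoplus w_i$, and
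\begin{gather*}
\Ml=\{p(\La):p\in\pd\},\qquad \Il=\{p\in\pd:p(\La)=0\},\\
\Vl=\{x\in\md:p(x)=0\ \text{for all }p\in\Il\}.
\end{gather*}
Agler and McCarthy \cite{ampick} posed the problem on free open sets and solved it for $U=G_\delta$. They showed that a solution exists if and only if $W=p_0(\La)$ for a polynomial $p_0$ that is bounded by one on $\Vl\cap G_\delta$. Ball, Marx and Vinnikov \cite{bmv} replaced $\delta$ by an operator-valued nc-function, replaced $\Vl$ by the smaller full nc envelope of $\La$, and allowed operator-valued tangential data. On the row ball the criterion has been put in closed form by Augat, Jury and Pascoe \cite{ajp}, and obtained from commutant lifting by Barik and Panja \cite{bp}. All these results concern sets cut out by a single strict norm inequality. We shall need no defining function.

\begin{defin}
A point $y$ is a {\em compression} of $x$ if there is an isometry $V$ with $p(y)=V^*p(x)V$ for all $p\in\pd$. The {\em dilation hull} $\widehat U$ of $U\subseteq\md$ consists of all compressions of finite direct sums of points of $U$. We call $U$ {\em dilation closed} if $\widehat U=U$.
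\end{defin}

The dilation hull of a point was introduced in \cite{abm}, and the dilation closed nc domains are the good domains of \cite{sha}. Every hull is dilation closed, and so are the sets $G_\delta$ and $\{x:\|\delta(x)\|\le1\}$. A free open set is dilation closed exactly when it is closed under direct sums.

By the {\em rank} of a linear functional $\ell$ on a finite dimensional algebra we mean the rank of the bilinear form $(a,b)\mapsto\ell(ab)$. Let
\[
\rho(\La)=\max\{\rk\ell:\ell\in\Ml^{\,*}\}.
\]
If $\La$ has size $n$, then $\rho(\La)\le\dim\Ml\le n^2$. Here is our main result.

\begin{theorem}\label{thmpick}
Let $U\subseteq\md$ be any free open set, or any dilation closed set. Let $\lambda_1,\dots,\lambda_N\in U$, and suppose $\La=\bigoplus\lambda_i$ and $W=\bigoplus w_i$ have size $n$. The following are equivalent.

(i) There exists $\phi\in H_1^\infty(U)$ with $\phi(\lambda_i)=w_i$ for each $i$.

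(ii) $\|s^{-1}W^{(n)}s\|\le1$ for every invertible $s\in\M_{n^2}$ such that $s^{-1}\La^{(n)}s\in\widehat U$.

(iii) $W=p_0(\La)$ for some $p_0\in\pd$, and $\|p_0(x)\|\le1$ for every $x\in\Vl\cap\widehat U$ of size at most $\rho(\La)$.
\end{theorem}

The proof is in Section~\ref{secproof}. If $U$ is a free open set closed under direct sums, then $\widehat U=U$, so the theorem of Agler and McCarthy holds on $U$ word for word. On other free open sets the hull cannot be omitted (Example~\ref{exhull}). Condition (ii) involves a single similarity orbit, and does not presuppose that $W\in\Ml$. On the domains of \cite{bmv} it can be viewed as a dual form of the kernel decomposition found there. We consider scalar-valued functions only, and we do not obtain a realization formula.

The proof in \cite{ampick} implicitly uses test points of size $\dim\Ml$, which can be much greater than $\rho(\La)$ (Example~\ref{exrho}). In Section~\ref{secsize} we show that $\rho(\La)$ is the right bound for every $\La$, and that smaller matrices give no estimate at all. A subset of $\md$ is called bounded if the coordinates are uniformly bounded on it.

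\begin{theorem}\label{thmsharp}
Let $C>0$.

(a) For every $\La\in\md$ there are a bounded basic set $U\ni\La$ and $p_0\in\pd$ with these two properties: $\|p_0(x)\|\le1$ for all $x\in\Vl\cap\widehat U$ of size less than $\rho(\La)$; and every nc-function $\phi$ on $U$ with $\phi(\La)=p_0(\La)$ has $\sup_U\|\phi\|>C$.

(b) Let $d,n\ge2$, and let $U$ be any bounded free open set containing $0$. Then there are $\La\in U$ of size $n$, with $\rho(\La)=n^2$, and $p_0\in\pd$ with the same two properties.
\end{theorem}

In particular, the multiplicity $n$ in (ii) cannot be lowered, even on the row ball or the free bidisk.

Agler and McCarthy deduced from their theorem that bounded free holomorphic functions on the intersection of $G_\delta$ with a free variety (the zero set of a family of free polynomials) extend isometrically to $G_\delta$. This was generalized in \cite{bmv}, and it underlies the study of function algebras on varieties in \cite{sss,ss}. Theorem~\ref{thmpick} gives the following version.

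\begin{theorem}\label{thmext}
Let $U$ be dilation closed. Let $E\subseteq U$ be non-empty and closed under direct sums, and suppose that $E$ contains every point of $U$ that is similar to a point of $E$. Then each bounded nc-function on $E$ extends to an nc-function on $U$ with the same supremum norm.
\end{theorem}

Cartan's theorem \cite{car}, the classical model for such results, does not require the function to be bounded. One would like to remove that hypothesis here too, but this is impossible, already for a hypersurface in two variables. As in \cite{ampick}, a function on a free variety is called free holomorphic if near each point it is the restriction of a free holomorphic function on a basic set.

\begin{theorem}\label{thmcartan}
Let $d\ge2$, write $x,y$ for the first two variables, and let $U$ be any free open set containing $0$. For all sufficiently small $r>0$, the variety
\[
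\gv=\{\,xy^2x=r^2y^2\,\}
\]
carries a free holomorphic function $f$ such that no free holomorphic function on $U$ agrees with $f$ on $\gv\cap U$.
\end{theorem}

Theorems \ref{thmext} and \ref{thmcartan} are proved in Section~\ref{secext}, and Section~\ref{secex} contains examples.

\section{Background material}

A point of size $n$ makes $\C^n$ a $\pd$-module, and similar points give isomorphic modules. We regard a tuple of operators on a finite dimensional Hilbert space as a point by choosing an orthonormal basis. If $\cN\subsetneq\cM$ are invariant subspaces of $x$, then the tuple induced on $\cM/\cN\cong\cM\ominus\cN$, with the quotient norm, is a compression of $x$. When $\cN=0$ we call it a {\em restriction}.

A free open set meets each $\M_n^d$ in an open set, and a free holomorphic function is holomorphic there in the usual sense \cite[Section 4]{amfree}. If $0\in G_\delta$, then estimating $\delta(x)-\delta(0)$ term by term gives an $r_0>0$ with
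\begin{equation}\label{eqpoly}
\{x\in\md:\max_j\|x^j\|\le r_0\}\subseteq G_\delta .
\end{equation}

Call a graded function {\em finitely polynomial} if on each finite subset of its domain it agrees with some element of $\pd$. Such a function is an nc-function. We need the converse in two situations. The first is well known; compare \cite{pas}.

\begin{lemma}\label{lemfp}
If $U$ is closed under direct sums and restrictions, then every nc-function $\phi$ on $U$ is finitely polynomial.
\end{lemma}

\bp
Suppose $x,y\in U$ and $xT=Ty$. The invertible matrix $\left(\begin{smallmatrix}1&T\\0&1\end{smallmatrix}\right)$ commutes with $x\oplus y$, hence with $\phi(x)\oplus\phi(y)$, and so $\phi(x)T=T\phi(y)$. Taking $T$ to be the inclusion of an invariant subspace of $x$, we see that this subspace is invariant for $\phi(x)$.

If $x$ has size $n$, then $x^{(n)}$ is left multiplication by $x$ on $\M_n$. The subspace $\M_x$ is invariant and contains $1$, so $\phi(x)=\phi(x)\cdot1\in\M_x$. Apply this to the direct sum of the given finite set.
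\ep

For free open sets that are not closed under direct sums we use the freeness of $\pd$. The next lemma is a finite dimensional case of the tubular neighborhood theorem of Cuntz and Quillen \cite{cq}.

\begin{lemma}\label{lemtensor}
Let $J$ be an ideal of $\pd$ such that $B=\pd/J$ is finite dimensional and semisimple. Let $M=J/J^2$ and $L\ge2$. Then $\pd/J^L$ is isomorphic, by a map that induces the identity on $B$, to the truncated tensor algebra
\[
T=B\oplus M\oplus(M\otimes_BM)\oplus\dots\oplus M^{\otimes_B(L-1)}.
\]
\end{lemma}

\bp
Since $J$ has finite codimension, it is finitely generated, so $R=\pd/J^L$ and $T$ are finite dimensional. By Wedderburn's principal theorem, $B$ embeds in $R$ as a complement to the radical $J/J^L$. All $B$-bimodules are semisimple, so the map $J/J^L\to M$ has a bimodule section. The embedding and the section define a homomorphism $\alpha:T\to R$, which is an isomorphism modulo the squares of the radicals.

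A homomorphism into a finite dimensional algebra that is onto modulo the square of the radical is onto. So $\alpha$ is onto, and lifting the $d$ generators gives a homomorphism $\beta:\pd\to T$ such that $\alpha\beta$ is the quotient map. For the same reason $\beta$ is onto. It maps $J$ into the radical of $T$, and therefore annihilates $J^L$. Hence $\dim T\le\dim R$, and $\alpha$ is an isomorphism.
\ep

A related Hermite interpolation theorem at semisimple points is proved in \cite{klvv}.

\begin{lemma}\label{lemfo}
Every nc-function $\phi$ on a free open set $U$ is finitely polynomial.
\end{lemma}

\bp
Let $x_1,\dots,x_k\in U$. Let $S_1,\dots,S_m$ be the distinct simple modules occurring among their composition factors, and let $\sigma_j$ be the set of those $i$ for which $S_i$ occurs in $x_j$. Choose basic sets $G_j$ with $x_j\in G_j\subseteq U$. Let $\Xi_j$ be the set of all points whose composition factors are among the $S_i$, $i\in\sigma_j$.

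Every point of $\Xi_j$ is similar to a point of $G_j$. Indeed, each $S_i$ with $i\in\sigma_j$ is represented by a compression of $x_j$, and direct sums of these compressions lie in $G_j$. A point of $\Xi_j$ is similar to a block triangular tuple with such a direct sum on its diagonal, and a diagonal similarity makes the other blocks as small as we please.

Since $\phi$ respects similarities on $U$, it extends unambiguously, by $\phi(s^{-1}xs)=s^{-1}\phi(x)s$, to all points similar to points of $U$. By Lemma~\ref{lemfp} applied to $G_j$, this extension is finitely polynomial on each $\Xi_j$.

Let $J$ be the annihilator of $S_1\oplus\dots\oplus S_m$, and choose $L\ge2$ so that $J^L$ annihilates every $x_j$. Identify $\pd/J^L$ with the algebra $T$ of Lemma~\ref{lemtensor}. Here $B=\prod_i\operatorname{End}(S_i)$; let $e_i$ be the identity of the $i$th factor. For non-empty $\sigma\subseteq\{1,\dots,m\}$, let $T_\sigma$ be the sum of the spaces
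\[
e_{i_0}Me_{i_1}\otimes_B\dots\otimes_Be_{i_{l-1}}Me_{i_l},\qquad 0\le l<L,\quad\{i_0,\dots,i_l\}=\sigma,
\]
where $l=0$ gives $e_{i_0}B$. Then $T=\bigoplus_\sigma T_\sigma$, and $K_\sigma=\bigoplus_{\tau\not\subseteq\sigma}T_\tau$ is the ideal generated by the $e_i$ with $i\notin\sigma$. An idempotent annihilates a module if and only if it annihilates each composition factor. So $K_{\sigma_j}$ annihilates $x_j$, and the module $T/K_\sigma$, with any fixed basis, is a point $z_\sigma$ that lies in $\Xi_j$ whenever $\sigma\subseteq\sigma_j$.

For each $j$ choose a polynomial that agrees with $\phi$ at $x_j$ and at all $z_\sigma$ with $\sigma\subseteq\sigma_j$, and let $t_j$ be its class in $T$. If $\sigma\subseteq\sigma_i\cap\sigma_j$, then $t_i-t_j$ annihilates $T/K_\sigma$, so it lies in $K_\sigma$. Thus $t_i$ and $t_j$ have the same component in $T_\sigma$. It follows that there is a $t\in T$ whose component in $T_\sigma$ is that of $t_j$ whenever $\sigma\subseteq\sigma_j$. Then $t-t_j\in K_{\sigma_j}$ for each $j$, so any polynomial representing $t$ agrees with $\phi$ at $x_1,\dots,x_k$.
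\ep

The last lemma takes the place of Montel's theorem.

\begin{lemma}\label{lemcpt}
Let $E\subseteq U\subseteq\md$ and let $f$ be a graded function on $E$. Suppose that for each finite $F\subseteq U$ there is a polynomial that is bounded by one on $F$ and equals $f$ on $F\cap E$. Then $f$ extends to an element of $H_1^\infty(U)$.
\end{lemma}

\bp
The graded functions on $U$ that are bounded by one form a compact space under pointwise convergence. Let $C_F$ consist of those that agree with a polynomial on $F$ and with $f$ on $F\cap E$. This set is closed, since polynomials restricted to $F$ form a finite dimensional space. It is non-empty by hypothesis, and $C_{F\cup F'}\subseteq C_F\cap C_{F'}$. A function in $\bigcap_FC_F$ is finitely polynomial and extends $f$.
\ep

\section{Proof of Theorem~\ref{thmpick}}\label{secproof}

There are two lemmas. The first is a duality argument in the tradition of Sarason \cite{sar}, Cole, Lewis and Wermer \cite{clw}, and McCullough \cite{mcc}, in which we keep track of the dimension.

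\begin{lemma}\label{lemdual}
Let $x,\La\in\md$ and $p_0\in\pd$. Suppose that $\|p_0(y)\|\le1$ for every $y\in\Vl$ of size at most $\rho(\La)$ that is a compression of a multiple of $x$. Then there is a $p\in\pd$ with $p(\La)=p_0(\La)$ and $\|p(x)\|\le1$.
\end{lemma}

\bp
Let $x$ have size $m$, and let $c$ be the distance in $\M_m$ from $p_0(x)$ to the subspace $\{q(x):q\in\Il\}$. The distance is attained, so it is enough to show that $c\le1$. Assume $c>0$. Some functional of norm one on $\M_m$ vanishes on the subspace and equals $c$ at $p_0(x)$. By the singular value decomposition it has the form $a\mapsto\langle a^{(m)}\xi,\eta\rangle$ for unit vectors $\xi,\eta$. With $X=x^{(m)}$, the formula
\[
\ell(q(\La))=\langle q(X)\xi,\eta\rangle
\]
therefore defines a non-zero functional on $\Ml$.

The subspaces
\[
\cM=\{q(X)\xi:q\in\pd\},\qquad \cN=\{v\in\cM:\langle q(X)v,\eta\rangle=0\ \text{for all }q\in\pd\}
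\]
are invariant for $X$. Let $y$ be the compression of $X$ to $\cM\ominus\cN$. The vector $q(X)\xi$ lies in $\cN$ if and only if $\ell(a\,q(\La))=0$ for all $a\in\Ml$. Hence the size of $y$ is $\rk\ell\le\rho(\La)$. Since $\Il$ is an ideal, the same criterion gives $q(X)\cM\subseteq\cN$ for $q\in\Il$, so $y\in\Vl$.

Let $P$ be the projection onto $\cM\ominus\cN$. As $\cN$ is invariant and orthogonal to $\eta$,
\[
c=\langle p_0(X)\xi,\eta\rangle=\langle p_0(y)P\xi,P\eta\rangle\le\|p_0(y)\|\le1 .
\]
\ep

The second lemma shows that all of $\Vl$ is visible from one similarity orbit.

\begin{lemma}\label{lemorbit}
Let $D$ be dilation closed, let $\La\in D$ have size $n$, and let $W\in\M_n$. Suppose that $\|s^{-1}W^{(n)}s\|\le1$ whenever $s^{-1}\La^{(n)}s\in D$. Then $W=p_0(\La)$ for some $p_0\in\pd$, and $\|p_0(y)\|\le1$ for all $y\in\Vl\cap D$.
\end{lemma}

\bp
Identify $\C^{n^2}$ with $\M_n$ under the Hilbert--Schmidt norm $\|\cdot\|_2$, so that $\La^{(n)}$ and $W^{(n)}$ act by left multiplication. Call a Hilbert space norm on $\M_n$ {\em admissible} if, in that norm, left multiplication by $\La$ is a point of $D$. Every Hilbert space norm has the form $h\mapsto\|s^{-1}(h)\|_2$ for an invertible operator $s$. So the hypothesis says that left multiplication by $W$ is a contraction in each admissible norm.

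Fix $y\in\Vl\cap D$ of size $m$ (there is such a point, namely $\La$) and a vector $v\in\C^m$. The formula $\gamma(q(\La))=q(y)v$ defines a module map $\gamma:\Ml\to\C^m$. For $t>0$ and $h\in\M_n$, set
\begin{equation}\label{eqnorm}
|h|_t^2=\min_{a\in\Ml}\left(\|\gamma(a)\|^2+t\|a\|_2^2+t^{-1}\|h-a\|_2^2\right).
\end{equation}
The subspace
\[
\cM=\{(\gamma(a),t^{1/2}a,b):a\in\Ml,\ b\in\M_n\}
\]
is invariant for the point $y\oplus\La^{(n)}\oplus\La^{(n)}$ of $D$. The map $(\gamma(a),t^{1/2}a,b)\mapsto a+t^{1/2}b$ is a module map of $\cM$ onto $\M_n$, and \eqref{eqnorm} is the resulting quotient norm. As $D$ is closed under compressions, $|\cdot|_t$ is admissible. Therefore
\begin{equation}\label{eqW}
|W|_t=|W\cdot1|_t\le|1|_t\qquad\text{for all }t>0.
\end{equation}

Now let $t\to0$. If $h\notin\Ml$, the last term in \eqref{eqnorm} forces $|h|_t\to\infty$. If $h\in\Ml$, taking $a=h$ gives $\limsup|h|_t\le\|\gamma(h)\|$. The minimizing $a$ must then tend to $h$, and so $|h|_t\to\|\gamma(h)\|$. Thus \eqref{eqW} shows that $W\in\Ml$, say $W=p_0(\La)$, and that
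\[
\|p_0(y)v\|=\|\gamma(W)\|\le\|\gamma(1)\|=\|v\| .
\]
\ep

\noindent{\sc Proof of Theorem~\ref{thmpick}:}
(i)$\Rightarrow$(ii). Suppose that $y=s^{-1}\La^{(n)}s$ is a compression of $x=x_1\oplus\dots\oplus x_k$, where $x_j\in U$. By Lemma~\ref{lemfp} or Lemma~\ref{lemfo}, some polynomial $p$ agrees with $\phi$ at all the $\lambda_i$ and all the $x_j$. Then
\[
\|s^{-1}W^{(n)}s\|=\|p(y)\|\le\|p(x)\|=\max_j\|\phi(x_j)\|\le1 .
\]

(ii)$\Rightarrow$(iii). This is Lemma~\ref{lemorbit} with $D=\widehat U$.

(iii)$\Rightarrow$(i). Let $F\subseteq U$ be finite, and let $x$ be the direct sum of its points. Compressions of multiples of $x$ lie in $\widehat U$, so Lemma~\ref{lemdual} provides a polynomial that is bounded by one on $F$ and takes the value $w_i=p_0(\lambda_i)$ at each $\lambda_i$. Now apply Lemma~\ref{lemcpt} with $E=\{\lambda_1,\dots,\lambda_N\}$.
\ep

\begin{remark}
If a free open set $U$ is not closed under direct sums, a free holomorphic function on $U$ need only respect similarities that take place inside a basic subset, so it may fail to be an nc-function on all of $U$. Conditions (ii) and (iii) are still sufficient for interpolation in this larger class. We do not claim that they are necessary.
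\end{remark}

\section{The size of the test matrices}\label{secsize}

Both parts of Theorem~\ref{thmsharp} come from an inequality that holds in small representations and fails in large ones.

\begin{lemma}\label{lemgap}
Let $a_0,\dots,a_k$ be a basis of a unital algebra $A$, with $k\ge1$, and let $\ell(a)$ be the coefficient of $a_k$ in $a$. There is a constant $K>0$ such that
\[
\|\pi(a_k)\|\le K\max_{j<k}\|\pi(a_j)\|
\]
for every representation $\pi$ of $A$ on a Hilbert space of dimension less than $\rk\ell$.
\end{lemma}

\bp
Otherwise there are such representations $\pi_\nu$, and unit vectors $\xi_\nu,\eta_\nu$, with
\[
\langle\pi_\nu(a_k)\xi_\nu,\eta_\nu\rangle=\|\pi_\nu(a_k)\|>\nu\max_{j<k}\|\pi_\nu(a_j)\|.
\]
The functionals $\ell_\nu(a)=\langle\pi_\nu(a)\xi_\nu,\eta_\nu\rangle/\|\pi_\nu(a_k)\|$ converge to $\ell$. Since $\ell_\nu(ab)$ is a fixed multiple of $\langle\pi_\nu(b)\xi_\nu,\pi_\nu(a)^*\eta_\nu\rangle$, we have $\rk\ell_\nu\le\dim\pi_\nu<\rk\ell$. This contradicts the lower semicontinuity of rank.
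\ep

\noindent{\sc Proof of Theorem~\ref{thmsharp}:}
Points $x\in\Vl$ correspond to representations $q(\La)\mapsto q(x)$ of $\Ml$. By Lemma~\ref{lemfo}, an nc-function on $U$ that agrees with $p_0$ at $\La$ agrees with it on $\Vl\cap U$. So for the second property it suffices to find $y\in\Vl\cap U$ with $\|p_0(y)\|>C$.

(a) If $\rho(\La)=1$ there is nothing to test, and a large constant $p_0$ will do. Suppose $\rho(\La)\ge2$, and let $\ell_0$ have rank $\rho(\La)$. By the Gleason--Kahane--\.Zelazko theorem \cite[Thm.~10.9]{rud}, a functional that vanishes at no invertible element is a multiple of a character, and so has rank one. Hence $\ell_0(u)=0$ for some invertible $u\in\Ml$. The functional $\ell(a)=\ell_0(ua)$ has rank $\rho(\La)$ and vanishes at $1$. Choose a basis $a_0=1,a_1,\dots,a_{k-1}$ of $\ker\ell$, an element $a_k$ with $\ell(a_k)=1$, and polynomials $q_j$ with $q_j(\La)=a_j$. Let $K$ be as in Lemma~\ref{lemgap}.

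For $R\ge1$, give $\Ml$ the Hilbert space norm in which the $a_j$ are orthogonal and
\[
|a_0|=1,\qquad |a_j|=R\quad(0<j<k),\qquad |a_k|=R^2 .
\]
Let $y\in\Vl$ be left multiplication by $\La$ on this space. Then $\|q_k(y)\|\ge R^2$. For $j<k$ we have $|a_ja_0|\le R|a_0|$, while for $i\ge1$ we have $|a_ja_i|=O(R^2)$ and $|a_i|\ge R$. So there is a constant $K_1$, independent of $R$, such that
\[
\|q_j(y)\|<K_1R\quad\text{and}\quad\|q_j(\La)\|<K_1R\qquad(j<k).
\]
Let $R'$ exceed the norms of the coordinates of $\La$ and $y$. Let $\delta$ be the diagonal matrix with entries $q_j/(K_1R)$ for $j<k$ and $x^i/R'$ for $1\le i\le d$. Then $U=G_\delta$ is bounded and contains $\La$ and $y$. By Lemma~\ref{lemgap}, $p_0=q_k/(KK_1R)$ has the first property. Finally $\|p_0(y)\|\ge R/(KK_1)$, which exceeds $C$ when $R$ is large.

(b) Let $u,v\in\M_n$ be the clock and shift unitaries, so that $u^n=v^n=1$ and $vu=e^{2\pi i/n}uv$. The matrices $u^iv^j$, $0\le i,j<n$, are a basis of $\M_n$, and all but the identity have trace zero. So the coefficient of $u^{n-1}v^{n-1}$ in $a$ is a non-zero multiple of $\operatorname{tr}(uva)$. This functional has rank $n^2$, because $uv$ is invertible. Let $K$ be the corresponding constant from Lemma~\ref{lemgap}.

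Let $\beta\ge1$ bound the coordinates on $U$, and hence on $\widehat U$. Take $r_0\le1$ as in \eqref{eqpoly} for a basic neighborhood of $0$ in $U$. For $0<\vare\le r_0$, let
\[
\La=(\vare u,\vare v,0,\dots,0)\in U,\qquad q(x)=(x^1)^{n-1}(x^2)^{n-1}.
\]
If $x\in\Vl\cap\widehat U$, the corresponding representation $\pi$ of $\M_n$ satisfies $\|\pi(u^iv^j)\|\le(\beta/\vare)^{i+j}$. When $x$ has size less than $n^2$, Lemma~\ref{lemgap} gives
\[
\|q(x)\|=\vare^{2n-2}\|\pi(u^{n-1}v^{n-1})\|\le K\beta^{2n-3}\vare .
\]
So $p_0=q/(K\beta^{2n-3}\vare)$ has the first property.

Give $\M_n$ the Hilbert space norm in which the $u^iv^j$ are orthogonal, of length $(r_0/\vare)^{i+j}$, and let $y$ be left multiplication by $\La$. Its first two coordinates are weighted permutations with weights of modulus at most $r_0$, so $y\in\Vl\cap U$. Applying $q(y)$ to the unit vector $1$ gives $\|q(y)\|\ge r_0^{2n-2}$. Hence $\|p_0(y)\|>C$ when $\vare$ is small.
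\ep

\section{Extending functions defined on varieties}\label{secext}

\noindent{\sc Proof of Theorem~\ref{thmext}:}
We may assume that the given function $f$ is in $H_1^\infty(E)$. Let $F\subseteq U$ be a finite set that meets $E$. Let $\La\in E$ be the direct sum of the points of $F\cap E$, let $n$ be its size, and let $W=f(\La)$. If $s^{-1}\La^{(n)}s$ lies in $U$, then it lies in $E$, and so
\[
\|s^{-1}W^{(n)}s\|=\|f(s^{-1}\La^{(n)}s)\|\le1 .
\]
By Theorem~\ref{thmpick}, some function in $H_1^\infty(U)$ equals $f$ on $F\cap E$. By Lemma~\ref{lemfp} it agrees with a polynomial on $F$. Lemma~\ref{lemcpt} finishes the proof.
\ep

In particular, let $U$ be a free open set closed under direct sums, and let $\gv$ be a free variety. A free holomorphic function on $E=\gv\cap U$ is an nc-function, as one sees by using a local extension near $x\oplus y$. So if it is bounded, it extends isometrically to $U$.

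We turn to unbounded functions. The obstruction will be the classical one for the Cousin problem on $\C^2\setminus\{0\}$: the function $1/(zw)$ is not the sum of a function holomorphic across $z=0$ and a function holomorphic across $w=0$.

For a matrix $x$, let $x^D$ denote its Drazin inverse. This is $\chi(x)$, where $\chi(z)=1/z$ near each non-zero eigenvalue and $\chi=0$ near $0$. On $\gv=\{xy^2x=r^2y^2\}$, define
\begin{equation}\label{eqf}
f=x^Dy^3x^D .
\end{equation}

\begin{lemma}\label{lemlocal}
For every $r>0$, the function \eqref{eqf} is free holomorphic on $\gv$.
\end{lemma}

\bp
Fix a point of $\gv$ with first coordinates $x_0,y_0$, and let $\beta>\max(\|x_0\|,\|y_0\|)$. Let $m(z)=z\det(z-x_0)$. Choose $0<\vare<r^2/\beta$ so that the closed disks of radius $\vare$ about the distinct zeros of $m$ are disjoint. Then choose $\eta>0$ so that $|m|\ge2\eta$ outside the open disks. The set
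\[
G=\{\|x\|<\beta,\ \|y\|<\beta,\ \|m(x)\|<\eta\}
\]
is a basic neighborhood of our point, and on $G$ the spectrum of $x$ lies in the open disks.

Let $\Gamma$ be the boundary of the union of the disks about the non-zero zeros of $m$. With $h(\zeta,z)=(m(\zeta)-m(z))/(\zeta-z)$, which is a polynomial, we have
\[
(\zeta-x)^{-1}=h(\zeta,x)\,(m(\zeta)-m(x))^{-1}.
\]
This is uniformly bounded for $\zeta\in\Gamma$ and for points of $G$. Therefore
\[
g(x)=\frac1{2\pi i}\int_\Gamma\zeta^{-1}(\zeta-x)^{-1}\,d\zeta
\]
is a bounded nc-function on $G$, and so is $g(x)y^3g(x)$.

Consider a point of $\gv\cap G$, and let $P$ be the Riesz idempotent of $x$ for the disk about $0$. Iterating the defining equation gives $y^2=r^{-2k}x^ky^2x^k$, so
\[
\|Py^2\|\le r^{-2k}\,\|(Px)^k\|\,\|y^2\|\,\beta^k\qquad(k\ge1).
\]
The right-hand side tends to zero, as $Px$ has spectral radius less than $\vare$. Thus $Py^2=0$, and likewise $y^2P=0$. Since $x^D-g(x)=x^DP=Px^D$, we conclude that $f=g(x)y^3g(x)$ on $\gv\cap G$.
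\ep

\noindent{\sc Proof of Theorem~\ref{thmcartan}:}
Take $r_0$ as in \eqref{eqpoly} for a basic neighborhood $G_\delta\subseteq U$ of $0$, and let $0<r\le r_0$. In $\M_6$, with matrix units $E_{ij}$, let
\begin{align*}
X(z,a,b,w)&=\operatorname{diag}(z,a,0,b,0,w),\\
Y&=E_{12}+E_{13}+E_{25}+E_{34}-E_{35}+E_{46}+E_{56}.
\end{align*}
Multiplying out, $Y^2=E_{14}+E_{26}$ and $Y^3=E_{16}$. Let $t=r_0/\|Y\|$. The points
\[
Z(z,a,b,w)=(X(z,a,b,w),\,tY,\,0,\dots,0),\qquad |z|,|a|,|b|,|w|\le r,
\]
lie in $G_\delta$. Since $XY^2X=zb\,E_{14}+aw\,E_{26}$, for $|z|=|w|=r$ we have
\begin{equation}\label{eqtorus}
Z(z,r^2/w,r^2/z,w)\in\gv,\qquad f\big(Z(z,r^2/w,r^2/z,w)\big)=\frac{t^3}{zw}\,E_{16}.
\end{equation}

Suppose $\phi$ is free holomorphic on $U$ and equals $f$ on $\gv\cap U$. Let $\Phi(z,a,b,w)$ be the $(1,6)$ entry of $\phi(Z(z,a,b,w))$. It is holomorphic on a neighborhood of the closed polydisk of radius $r$. We claim that
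\begin{equation}\label{eqsplit}
\Phi(z,a,b,w)=\Phi(z,a,0,w)+\Phi(z,0,b,w)-\Phi(z,0,0,w).
\end{equation}
As $\phi$ is an nc-function on $G_\delta$, it agrees with a polynomial at the four points involved, by Lemma~\ref{lemfp}. So it is enough to check \eqref{eqsplit} for a monomial. The $(1,6)$ entry of a word in $X$ and $Y$ is a sum over the paths from $1$ to $6$ in the directed graph of $Y$. These are
\[
1\to2\to5\to6,\qquad1\to3\to4\to6,\qquad1\to3\to5\to6 .
\]
No path visits both $2$ and $4$, so each term is independent of $a$ or independent of $b$. This proves \eqref{eqsplit}.

By \eqref{eqtorus} and \eqref{eqsplit}, for $|z|=|w|=r$,
\[
\frac{t^3}{zw}=\Phi(z,r^2/w,0,w)+\Phi(z,0,r^2/z,w)-\Phi(z,0,0,w).
\]
Integrate against $dz\,dw$ over this torus. On the right, the first and third terms give zero by Cauchy's theorem in $z$, and the second gives zero by Cauchy's theorem in $w$. The left side gives $(2\pi i)^2t^3$, a contradiction.
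\ep

The argument uses the regularity of $\phi$ only on $6$-by-$6$ matrices. So $f$ does not even extend to an nc-function that is holomorphic on $U\cap\M_6^d$.

\section{Examples}\label{secex}

\begin{example}\label{exhull}
The hull in Theorem~\ref{thmpick} cannot be replaced by $U$. Let $d=1$, and let
\[
U=\{\|x\|<1\}\cup\{\|x-1\|<1\},\qquad\La=W=\begin{pmatrix}0&1/2\\0&0\end{pmatrix}.
\]
Then $\Vl=\{x:x^2=0\}$ misses the second ball, so $p_0(x)=x$ is bounded by one on $\Vl\cap U$. But on scalars a solution would be a holomorphic function on the union of two overlapping disks, bounded by one, with $\phi(0)=0$ and $\phi'(0)=1$. The Schwarz lemma gives $\phi(z)=z$, which is not bounded by one on the second disk.
\end{example}

\begin{example}\label{exrho}
By definition, $\rho(\La)=\dim\Ml$ exactly when $\Ml$ is a Frobenius algebra. For instance, $\rho(\La)=n^2$ when $\La$ is irreducible of size $n$. At the other extreme, let
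\[
\La^j=\begin{pmatrix}0&H^j\\0&0\end{pmatrix},\qquad H^j\in\M_k,\quad1\le j\le d .
\]
All products $\La^i\La^j$ vanish, so every functional has rank at most $2$. Hence, on every domain in Theorem~\ref{thmpick} that contains $\La$, the problem is decided by matrices of size at most $2$. Yet $\dim\Ml$ can be as large as $k^2+1$.
\end{example}

\begin{example}
Let $\Xi\subseteq\md$ be closed under direct sums, similarities and restrictions, and let $Q$ be an operator-valued nc-function on $\Xi$. The sets $\mathbb D_Q=\{x\in\Xi:\|Q(x)\|<1\}$ are the domains of \cite{bmv}.

Suppose $y\in\Xi$ is the compression of $x\in\mathbb D_Q$ by an isometry $V$. Applying Lemma~\ref{lemfp} to each scalar coefficient of $Q$ gives $Q(y)=(V^*\otimes1)Q(x)(V\otimes1)$. Hence $\widehat{\mathbb D_Q}\cap\Xi=\mathbb D_Q$.

Now apply our theorems to $\widehat{\mathbb D_Q}$, and restrict the resulting functions to $\mathbb D_Q$. We find that the Pick problem on $\mathbb D_Q$ is solvable if and only if
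\[
\|Q(s^{-1}\La^{(n)}s)\|<1\quad\Longrightarrow\quad\|s^{-1}W^{(n)}s\|\le1 .
\]
We also find that bounded nc-functions extend isometrically from any $E\subseteq\mathbb D_Q$ that is closed under direct sums and under similarities within $\mathbb D_Q$. The extension theorem of \cite{bmv} assumes in addition that $E$ is closed under restrictions.
\end{example}

\end{document}
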